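\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\dP{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cT{\mathcal{T}}
\def\cB{\mathcal{B}}
\def\cA{\mathcal{A}}
\def\oH{\overline{H}}
\def\oL{\overline{L}}
\def\dist{\operatorname{dist}}
\let\e=\varepsilon

\begin{document}

\title{\bf A necessary and sufficient condition for the stochastic homogenization of non-coercive Hamilton-Jacobi equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
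\noindent We consider Hamilton-Jacobi equations that are convex and coercive in the derivatives along a stationary ergodic family of random H\"ormander vector fields. No group law, no dilations and no uniformity in the H\"ormander condition are assumed. We prove that all these equations homogenize if and only if the large Carnot-Carath\'eodory balls satisfy a doubling condition and a weak Poincar\'e inequality. The criterion has one form for almost sure convergence and one for convergence in probability. For random shears of $\R^3$ it yields three different behaviours: almost sure convergence to an equation on the Heisenberg group, convergence in law to an equation whose vector fields contain a Brownian motion, and failure of homogenization in spite of a uniform H\"ormander condition.
\end{abstract}

\section{Introduction}

A convex and coercive Hamilton-Jacobi equation in a stationary ergodic medium behaves at large scales like a deterministic equation. This is the theorem of Souganidis \cite{S} and Rezakhanlou-Tarver \cite{RT}. Convexity cannot simply be dropped from it \cite{Z,FS}. This paper determines what must take the place of coercivity for equations of the form
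\begin{equation}\label{eq1}
u_t+H\big(x,\sigma(x,\omega)\nabla u,\omega\big)=0,\qquad t>0,\ x\in\R^N .
\end{equation}
Here $H$ is convex and superlinear in its second argument, and the rows of the $m\times N$ matrix $\sigma$ are vector fields $X_1,\dots,X_m$ satisfying the H\"ormander condition. If $m<N$, the equation is nowhere coercive in $\nabla u$.

Dirr, Dragoni, Mannucci and Marchi \cite{DDMM} proved homogenization when the $X_i$ are the generators of a Carnot group and the medium is stationary under that group. They recalled the open question of which structural conditions are necessary. They also related their result to the folk principle that homogenization requires characteristics which can reach every point.

We answer this question for \eqref{eq1}, with vector fields that are themselves random and need not come from any group. Theorem \ref{main} states that the following properties are equivalent.
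\begin{itemize}
\item Every convex superlinear Hamiltonian built on the vector fields homogenizes.
\item The large Carnot-Carath\'eodory balls of a typical sample satisfy a doubling condition and a weak Poincar\'e inequality.
\item The Lipschitz functions with stationary increments form a finite-dimensional space modulo the sublinear ones.
\end{itemize}
The Poincar\'e inequality prevents a Lipschitz function from achieving a macroscopic variation by climbing only on a sparse set. Informally, the characteristics must not be forced through bottlenecks. The almost sure convergence proved in \cite{DDMM} is a special case, and the additional hypothesis (L6) of that paper is not needed.

The ability to reach every point is not sufficient. Consider on $\R^3$ the fields
\begin{equation}\label{shear}
X_1=\partial_1,\qquad X_2=\partial_2+A(x_1,\omega)\,\partial_3,
\end{equation}
where $A'$ is stationary and the H\"ormander condition holds uniformly (Theorem \ref{thshear}). If $A'$ has non-zero mean, the Heisenberg group appears in the limit, although there is no group at the microscopic level. If $A$ is a centred random walk, the rescaling is $(\e,\e,\e^{3/2})$ and the limit equation is built on $\partial_1$ and $\partial_2+W(x_1)\partial_3$, with $W$ a Brownian motion. In that case every cell problem converges in probability, but some do not converge almost surely. For a third choice of $A$, even convergence in probability fails.

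The positive results closest to ours all rely on a group. Besides \cite{DDMM}, they include the shape theorems on nilpotent groups \cite{BT,CF,CL}, periodic homogenization on covering manifolds \cite{CIS}, and the homogenization of the $G$-equation \cite{CS}. For independent weights, Benjamini and Tessera \cite{BT} also relate volume growth to the deterministic character of the asymptotic cones of general graphs. Doubling and Poincar\'e inequalities were used in \cite{BDKY} to study harmonic functions on stationary graphs. We know of no earlier necessary and sufficient condition for \eqref{eq1}.

In our setting there are no lines along which the Subadditive Ergodic Theorem could be applied. As in \cite{KRV,LS}, we build a subsolution of the cell problem as a limit of stationary functions. We take for these functions the running maxima in time of the solution, and this gives almost sure convergence with no ergodic theorem. The other implications adapt to large scales some ideas from differentiability in metric spaces: the finite dimension arguments of Cheeger and Keith \cite{Ch,Ke}, the necessity of doubling \cite{BS}, and the lacunary constructions and Poincar\'e inequalities of \cite{Ba,BL,EB}. Widely separated scales also underlie the counterexample in \cite{Z}.

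The plan is as follows. Section 2 introduces stationary H\"ormander systems and Section 3 states the results. Section 4 treats the cell problem and Section 5 deduces homogenization. Section 6 proves the converse. Section 7 establishes the geometric form of the criterion, and Section 8 applies it to \eqref{shear}. The Appendix contains a smoothing argument.

\section{Preliminaries: stationary H\"ormander systems.}

As usual, $\tau_x\omega$ denotes the environment $\omega$ seen from the point $x$. Instead of asking $\tau$ to be a group action, we use the mass transport principle, as is done for random graphs and manifolds \cite{AL,AB}.

\begin{definition}\label{defsys}
A \emph{stationary H\"ormander system} is a standard Borel probability space $(\Omega,\dP)$ with a Borel map $\R^N\times\Omega\ni(x,\omega)\mapsto\tau_x\omega\in\Omega$, $\tau_0\omega=\omega$, having the following properties.
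\begin{description}
\item[(S1)] Each chart $x\mapsto\tau_x\omega$ is injective. The images $M_\omega$, called \emph{leaves}, partition $\Omega$. Two charts of the same leaf differ by a smooth diffeomorphism preserving Lebesgue measure. Thus each leaf is a manifold with a volume, denoted by $dx$ or $|\cdot|$.
\item[(S2)] Each leaf carries smooth vector fields $X_1,\dots,X_m$ satisfying the H\"ormander condition. Their coefficients $\sigma(x,\omega)$ in the charts are Borel. The open balls $B(x,r)$ of their Carnot-Carath\'eodory distance $d$ are relatively compact.
\item[(S3)] (Stationarity) For every Borel function $F\ge0$ on $\Omega\times\Omega$,
\[
\E\int_{M_\omega}F(\omega,x)\,dx=\E\int_{M_\omega}F(x,\omega)\,dx .
\]
\item[(S4)] (Ergodicity) Every Borel union of leaves has probability $0$ or $1$.
\item[(S5)] Some Borel set $\cT\subset\Omega$ meets each leaf in a non-empty locally finite set.
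\end{description}
\end{definition}

\begin{example}\label{exgroup}
Let a Carnot group $(\R^N,\circ)$, possibly the Euclidean one, act ergodically on a probability space, preserving the measure, with $\tau_y\tau_x=\tau_{x\circ y}$. We may adjoin an independent Poisson process to the environment. The action stays ergodic and becomes free, and (S5) holds with $\cT$ the set of environments having a Poisson point at the origin. Changes of chart are left translations, and (S3) follows from unimodularity. For the $X_i$ one can take the generators of the group, as in \cite{DDMM}, or any stationary random fields satisfying (S2). Examples with no group are given in Section 8.
\end{example}

A curve $\xi$ in a leaf is \emph{horizontal} with velocity $\alpha\in L^1$ if $\dot\xi=\sum_i\alpha_iX_i(\xi)$. Its length is $\int|\alpha|$. The word Lipschitz always refers to $d$, and $Xf=(X_1f,\dots,X_mf)$. We use the following standard facts (see \cite{GN} and \cite[Section 11]{HK}).
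\begin{itemize}
\item A continuous $f$ is $K$-Lipschitz if and only if its distributional gradient satisfies $|Xf|\le K$ a.e. In that case $Xf=0$ a.e.\ on each level set of $f$, and $f$ is constant on each connected open set on which $Xf=0$.
\item (Friedrichs' lemma) If $f$ is Lipschitz and the subscript $s$ denotes mollification at scale $s$ in a chart, then $X(f_s)-(Xf)_s\to0$ locally uniformly. Indeed, this difference at $x$ is the integral of $f$ against a kernel with mean zero and bounded $L^1$ norm, supported within Euclidean distance $s$ of $x$.
\end{itemize}

A \emph{stationary function} is a Borel function on $\Omega$. Its continuity, smoothness or Lipschitz constant are understood along the leaves. A \emph{cocycle} is a function $w$ defined on each leaf up to an additive constant, such that $w(y)-w(x)$ is Borel in $(x,y)$. If $w$ is a Lipschitz cocycle, then $Xw$ is stationary. The \emph{slope at scale $R$} of a function or a cocycle is
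\[
S_Rf(x):=\frac1R\sup_{y\in B(x,R)}|f(y)-f(x)| .
\]
We write $\langle F\rangle_B$ for the average of $F$ over $B$, and $3B=B(z,3r)$ if $B=B(z,r)$.

Distances, value functions, and suprema of continuous functions over open sets can be computed from countably many points or controls, so they are Borel. We discard null unions of leaves without comment. By (S3) with $F(\omega,x)=1_E(\omega)$, a Borel set $E$ is $\dP$-null if and only if $|E\cap M_\omega|=0$ a.s.

\begin{lemma}\label{local}
Let $f_n$ be stationary and uniformly Lipschitz.
\begin{enumerate}
\item[(i)] If $Xf_n$ converges a.s., there is a Lipschitz cocycle $w$ such that a.s.\ $f_n-f_n(\omega)\to w-w(\omega)$ locally uniformly on $M_\omega$.
\item[(ii)] If $\E|Xf_n|\to0$, then $S_Rf_n\to0$ in probability for each fixed $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), $Xf_n$ converges a.e.\ on almost every leaf. The functions $f_n-f_n(\omega)$ are locally precompact by the Ascoli theorem. All their limit points vanish at $\omega$ and have the same gradient, so they coincide. Part (ii) follows by passing to subsequences.
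\end{proof}

For every $r$, the set $\cT$ is a countable disjoint union of Borel sets that are $r$-separated in each leaf (cf.\ \cite{KST}). To see this, enumerate a countable algebra $\{U_n\}$ of Borel sets separating the points of $\Omega$, and label $z\in\cT$ by the first $n$ such that $U_n\cap\cT\cap B(z,r)=\{z\}$.

A \emph{dyadic ball} is a ball $B(z,2^j)$ with $z\in\cT$ and $j\in\N$.

\begin{lemma}\label{cover}
Let $\cB$ be a Borel family of dyadic balls with bounded radii. There is a Borel subfamily $\cB'$ of disjoint balls such that $\bigcup_{B\in\cB}B\subset\bigcup_{B\in\cB'}3B$. Moreover, if $F_B,G_B\ge0$ are jointly Borel functions on the leaf of $B$, and $\int F_B\le\int G_B$ for each $B\in\cB'$, then
\begin{equation}\label{campbell}
\E\sum_{B\in\cB'}F_B(\omega)\le\E\sum_{B\in\cB'}G_B(\omega),
\end{equation}
the sums being taken over the balls in $M_\omega$.
\end{lemma}
\begin{proof}
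Let $r$ bound the radii, and split $\cT$ into $2r$-separated sets $\cT_1,\cT_2,\dots$ Go through the radii in decreasing order and, for each radius, through the centres in $\cT_1,\cT_2,\dots$ Select a ball of $\cB$ if it misses all those selected earlier. Every ball of $\cB$ then meets a selected ball of at least the same radius, which gives the inclusion.

Applying (S3) to $\sum_BF_B(\omega)1_B(x)/|B|$, we find that the left side of \eqref{campbell} equals $\E\sum_B1_B(\omega)|B|^{-1}\int F_B$. The same holds for $G_B$, and \eqref{campbell} follows.
\end{proof}

The next lemma is proved in the Appendix.

\begin{lemma}\label{smooth}
For every $K$-Lipschitz cocycle $w$ there is a stationary function $e$ such that $|e|\le1$, $w+e$ is smooth, and $|X(w+e)|\le K+1$.
\end{lemma}

\section{Statement of the problem.}

A \emph{Hamiltonian} is a Borel function $H:\Omega\times\R^m\to\R$ such that
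\begin{description}
\item[(H1)] $H$ is continuous on each $M_\omega\times\R^m$ and convex in the second variable;
\item[(H2)] $C^{-1}|q|^{\lambda'}-C\le H(x,q)\le C|q|^{\lambda'}+C$ for some $C>0$ and $\lambda'>1$.
\end{description}
The Lagrangian $L(x,\alpha):=\sup_q\{-q\cdot\alpha-H(x,q)\}$ has the same properties, with the conjugate exponent $\lambda$. The sign is chosen so that curves start at the point where the solution is evaluated.

Since a leaf has no dilations, we describe the macroscopic scale by a slow variable $y\in\R^k$, as in the theory of singular perturbations \cite{AlB}. Let $b$ be a bounded continuous stationary $l\times m$ matrix. Let $Y_1,\dots,Y_l$ be smooth vector fields on $\R^k$ whose horizontal curves of bounded length, issued from a bounded set, remain bounded. For $g:\R^k\to\R$ bounded and continuous, consider
\begin{equation}\label{epspb}
U^\e_t+H\big(x,\e^{-1}XU^\e+b(x)^TYU^\e\big)=0,\qquad U^\e(0,y,x)=g(y),
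\end{equation}
for $t>0$, $y\in\R^k$ and $x\in M_\omega$.

Suppose that a map $\Phi^\e:M_\omega\to\R^k$ satisfies $X_i\Phi^\e=\e\sum_jb_{ji}Y_j(\Phi^\e)$. Then $U^\e(t,\Phi^\e(x),x)$ solves $u_t+H(x,\e^{-1}Xu)=0$ with datum $g\circ\Phi^\e$, which is the usual rescaling of \eqref{eq1}. The problem of \cite{DDMM} is the case where $\Phi^\e$ is the dilation $\delta_\e$ of the Carnot group, $b=\mathrm{Id}$ and $Y=X$. For bounded fields that are stationary in the Euclidean sense, one takes $\Phi^\e(x)=\e x$, $b=\sigma^T$ and $Y=\nabla$.

To a horizontal curve $\xi$ we associate
\[
\gamma^\e(s):=\e\int_0^{s/\e}b(\xi)\alpha,\qquad \cA^\e_s:=\e\int_0^{s/\e}L(\xi,\alpha).
\]
For a path $\gamma$ in $\R^l$, let $y^\gamma$ solve $\dot y^\gamma=\sum_j\dot\gamma_jY_j(y^\gamma)$ with $y^\gamma(0)=y$. By \emph{the solution} of \eqref{epspb} we mean
\begin{equation}\label{Ue}
U^\e(t,y,x):=\inf_{\xi(0)=x}\big\{g\big(y^{\gamma^\e}(t)\big)+\cA^\e_t\big\}.
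\end{equation}
Likewise, for $\oH:\R^l\to\R$ convex and $\oL(v):=\sup_p\{-p\cdot v-\oH(p)\}$, the solution of
\begin{equation}\label{limpb}
\bar u_t+\oH(Y\bar u)=0,\qquad \bar u(0,y)=g(y)
\end{equation}
is $\bar u(t,y):=\inf_\gamma\{g(y^\gamma(t))+\int_0^t\oL(\dot\gamma)\}$. These functions are viscosity solutions by the Dynamic Programming Principle, and they are the unique ones whenever comparison holds. Only the formulas are used below.

All our statements come in two \emph{modes}: the almost sure mode and the mode in probability. One mode is fixed throughout, and limits of random variables refer to it. A cocycle $w$ is \emph{sublinear} if $S_Rw(\omega)\to0$ as $R\to\infty$.

\begin{definition}
The system \emph{homogenizes} if for every $H$ and $b$ there is a deterministic convex function $\oH:\R^l\to\R$ such that, for all $Y$, $g$ and $\rho>0$,
\[
\sup\big\{|U^\e(t,y,x)-\bar u(t,y)|:\ t\le\rho,\ |y|\le\rho,\ x\in B(\omega,\rho/\e)\big\}\to0\quad\text{as }\e\to0 .
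\]
\end{definition}

We say that a property $E_r$ of $\omega$ holds \emph{$\delta$-eventually} if
\begin{itemize}
\item $\dP(E_r\text{ holds for all large }r)\ge1-\delta$, in the almost sure mode;
\item $\dP(E_r)\ge1-\delta$ for all large $r$, in the mode in probability.
\end{itemize}
Inner probability is meant if the set is not Borel. The geometric conditions are the following.

\begin{description}
\item[(D)] (Doubling) For every $\delta>0$ there is $D$ such that $\delta$-eventually $|B(\omega,2r)|\le D|B(\omega,r)|$.
\item[(P)] (Weak Poincar\'e inequality) For every $\delta>0$ there is $\eta>0$ such that, $\delta$-eventually, all $1$-Lipschitz functions $f$ on $M_\omega$ satisfy
\[
\langle|Xf|\rangle_{B(\omega,2r)}\le\eta\quad\Longrightarrow\quad\Big\langle\sup_{R\in I}S_Rf\Big\rangle_{B(\omega,r)}\le\delta .
\]
Here $I=[1,\eta r]$ in the almost sure mode, and $I=\{\eta r\}$ in the mode in probability.
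\end{description}
By iteration, (D) implies the same property with any factor in place of $2$. The proofs pass through a condition on $\Omega$.
\begin{description}
\item[(SP)] For every $\delta>0$ there is $\eta>0$ such that all bounded stationary $1$-Lipschitz functions $f$ satisfy
\[
\E|Xf|\le\eta\quad\Longrightarrow\quad\E\sup_{R\in I}S_Rf\le\delta .
\]
Here $I=[1,\infty)$ in the almost sure mode, and $I$ is an arbitrary singleton in $[1,\infty)$ in the mode in probability.
\end{description}

\begin{theorem}\label{main}
For every stationary H\"ormander system, and in each of the two modes, the following are equivalent.
\begin{enumerate}
\item[(a)] The system homogenizes.
\item[(b)] For every bounded smooth stationary $\beta:\Omega\to\R^m$, the solution of
\begin{equation}\label{model}
u_t+\tfrac12|Xu+\beta(x)|^2=0,\qquad u(0,\cdot)=0,
\end{equation}
is such that $u(t,\omega)/t$ converges as $t\to\infty$.
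\item[(c)] Conditions {\rm(D)} and {\rm(P)} hold.
\item[(d)] Condition {\rm(SP)} holds.
\item[(e)] The space of Lipschitz cocycles modulo the sublinear ones has finite dimension.
\end{enumerate}
\end{theorem}

Condition (c) involves only the law of the vector fields. Hence the other conditions do not depend on what further randomness $\Omega$ carries. The following criterion is often easier to check.

\begin{proposition}\label{criterion}
Assume {\rm(D)} and let $K\ge1$. Suppose that for every $\delta>0$ there is $\eta>0$ such that, $\delta$-eventually, all $1$-Lipschitz functions $f$ on $M_\omega$ satisfy
\begin{equation}\label{ball}
\langle|Xf|\rangle_{B(\omega,Kr)}\le\eta\quad\Longrightarrow\quad S_rf(\omega)\le\delta .
\end{equation}
Then the system homogenizes.
\end{proposition}

\begin{corollary}
The system homogenizes almost surely if all balls $B=B(x,r)$ with $r\ge1$ satisfy, with uniform constants and for some $q\in[1,\infty)$,
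\[
|B(x,2r)|\le C|B|,\qquad \big\langle|f-\langle f\rangle_B|\big\rangle_B\le Cr\,\langle|Xf|^q\rangle_{B(x,Cr)}^{1/q}
\]
for all Lipschitz $f$. This is the case in every Carnot group.
\end{corollary}
\begin{proof}
Let $f$ be $1$-Lipschitz with $S_rf(\omega)>\delta$, and let $B=B(\omega,2r)$. Then $|f-\langle f\rangle_B|\ge\delta r/4$ on some ball of radius $\delta r/4$ contained in $B$. For large $r$ this ball fills a fixed fraction of $B$. Since $|Xf|^q\le|Xf|$, we get a lower bound for $\langle|Xf|\rangle_{B(\omega,2Cr)}$, which is \eqref{ball}. For Carnot groups see \cite[Section 11]{HK}.
\end{proof}

\begin{remark}
We do not claim that the classical Poincar\'e inequality is necessary; the corresponding statement for differentiability spaces is false \cite{Sc}. Also, the theorem concerns all Hamiltonians at once, and a particular one may homogenize when (c) fails.
\end{remark}

We now describe the examples, whose layered structure is that of the Matheron-de Marsily model \cite{MM}. Fix $\phi\in C_c^\infty(0,1)$ with $|\phi|+|\phi'|\le1/2$ and $c_0:=\int\phi>0$. Let $(\zeta_k)_{k\in\Z}$ be a stationary ergodic sequence in $[-1,1]$, and let $\vartheta$ be independent of it and uniform in $[0,1)$. Set
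\begin{equation}\label{defa}
a(s)=\cos2\pi(s+\vartheta)+\sum_k\zeta_k\phi(s+\vartheta-k),\qquad A(s)=\int_0^sa .
\end{equation}
All derivatives of $a$ are bounded and $|a|+|a'|\ge1/2$. For the fields \eqref{shear} we have $[X_1,X_2]=a\,\partial_3$ and $[X_1,[X_1,X_2]]=a'\partial_3$, so the H\"ormander condition holds uniformly.

A \emph{random shear} is any stationary H\"ormander system whose fields in the chart of $\omega$ are given by \eqref{shear} and \eqref{defa}. Given $\nu>0$, put $\delta_\e(x)=(\e x_1,\e x_2,\e^{1+\nu}x_3)$ and $A_\e(s)=\e^\nu A(s/\e)$. The equation rescaled by $\delta_\e$ is
\begin{equation}\label{sheareps}
u^\e_t+H\big(\tau_{\delta_{1/\e}(y)}\omega,\ \partial_1u^\e,\ \partial_2u^\e+A_\e(y_1)\partial_3u^\e\big)=0,\qquad u^\e(0,y)=g(y).
\end{equation}
Its limit will have the form
\begin{equation}\label{shearlim}
u_t+\oH\big(\partial_1u,\ \partial_2u+W(y_1)\partial_3u\big)=0,\qquad u(0,y)=g(y),
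\end{equation}
with $\oH$ deterministic. Solutions are again given by the variational formulas.

\begin{theorem}\label{thshear}
Random shears exist for every sequence $(\zeta_k)$ as above, and they have the following properties.
\begin{enumerate}
\item[(i)] If $\E\zeta_0\ne0$, the system homogenizes almost surely. For $\nu=1$, $u^\e$ converges a.s.\ and locally uniformly to the solution of \eqref{shearlim} with $W(s)=c_0\E\zeta_0\,s$, an equation on the Heisenberg group.
\item[(ii)] If the $\zeta_k$ are independent, centred and non-constant, the system homogenizes in probability but not almost surely. For $\nu=1/2$, $u^\e$ converges in law, for the locally uniform topology, to the solution of \eqref{shearlim} with $W$ a two-sided Brownian motion of variance $c_0^2\E\zeta_0^2$.
\item[(iii)] For some mixing sequence $(\zeta_k)$ the system does not homogenize in probability. Thus, for some $\beta$ in \eqref{model}, $u(t,\omega)/t$ has no limit in probability.
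\end{enumerate}
\end{theorem}

\section{The cell problem and the effective Hamiltonian.}

In this section and the next we assume (SP).

\begin{lemma}\label{sublin}
If each $f_n$ in Lemma \ref{local}(i) is bounded, then the limit $w$ is sublinear.
\end{lemma}
\begin{proof}
Let $K$ bound the Lipschitz constants and fix $\delta>0$. The sequence $Xf_n$ is Cauchy in $L^1(\dP)$, so (SP) applies to $(f_k-f_n)/2K$ for $k,n$ large. Letting $k\to\infty$, Fatou's lemma gives $\E\sup_{R\in I}S_R(w-f_n)\le2K\delta$ for every $I$ allowed in (SP). Moreover $S_Rf_n\le2\|f_n\|_\infty/R$. Hence $\E\limsup_RS_Rw\le2K\delta$ in the almost sure mode, and $\limsup_R\E S_Rw\le2K\delta$ in the other.
\end{proof}

Fix $p\in\R^l$ and set
\[
\ell(x,\alpha):=L(x,\alpha)+p\cdot b(x)\alpha,\qquad u_p(t,x):=\inf_{\xi(0)=x}\int_0^t\ell(\xi,\alpha).
\]
For some $C=C(p)$ we have $\ell\ge|\alpha|-C$ everywhere, and $\ell\le C$ when $|\alpha|\le1$. By stopping a curve, or by letting it rest at its endpoint, we get $|u_p(t,x)-u_p(s,x)|\le C|t-s|$. By starting with a geodesic we get $u_p(t+d(x,y),y)\le u_p(t,x)+Cd(x,y)$. Therefore
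\begin{equation}\label{lip}
|u_p(t,x)-u_p(s,y)|\le C|t-s|+2Cd(x,y).
\end{equation}
Since $u_p\le Ct$, only curves of length at most $(2C+1)t$ matter in the infimum. By \eqref{lip} and (S4),
\[
\oH(p):=-\limsup_{t\to\infty}\frac{u_p(t,x)}t
\]
takes the same value at all points of almost every leaf.

\begin{proposition}\label{cell}
For every $p\in\R^l$, as $R\to\infty$,
\[
\frac1R\sup\big\{|u_p(t,x)+t\oH(p)|:\ 0\le t\le R,\ x\in B(\omega,R)\big\}\to0 .
\]
\end{proposition}
\begin{proof}
\emph{Step 1: upper bound.} Let $\mu<\oH(p)$. The function $F(x):=\sup_{t\ge0}\{u_p(t,x)+\mu t\}$ is finite, non-negative, stationary and Lipschitz. Lemma \ref{sublin}, applied to $\min\{F,n\}$, shows that $F$ is sublinear. For $x\in B(\omega,R)$ we obtain
\[
u_p(t,x)+\mu t\le F(\omega)+R\,S_RF(\omega)=o(R).
\]

\emph{Step 2: a subsolution.} Let $\mu>\oH(p)$ and define
\[
f_n(x):=\max_{0\le t\le n}\{u_p(t,x)+\mu t\},\qquad O_n:=\{f_n>0\}.
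\]
The $f_n$ are bounded, stationary and $2C$-Lipschitz. By the definition of $\oH(p)$, the open sets $O_n$ increase to the whole leaf. We claim that every horizontal curve $\xi:[0,t]\to O_n$ satisfies
\begin{equation}\label{subsol}
f_n(\xi(0))-f_n(\xi(t))\le\int_0^t(\ell(\xi,\alpha)+\mu).
\end{equation}
Indeed, $f_n\ge\kappa$ on the curve for some $\kappa>0$. So a time $t^*$ at which the maximum defining $f_n(\xi(s))$ is attained satisfies $t^*\ge h_0:=\kappa/(C+|\mu|)$. For $h\le h_0$ with $s+h\le t$, concatenation gives
\[
f_n(\xi(s))\le\int_s^{s+h}(\ell+\mu)+u_p(t^*-h,\xi(s+h))+\mu(t^*-h)\le\int_s^{s+h}(\ell+\mu)+f_n(\xi(s+h)).
\]
Summing over a partition of $[0,t]$ proves \eqref{subsol}.

The sequence $Xf_n$ is bounded in $L^2(\dP)$. By Mazur's lemma there are finite convex combinations $\tilde f_n$ of $\{f_k:k\ge n\}$ such that $X\tilde f_n$ converges a.s. They still satisfy \eqref{subsol} in $O_n$. Every curve is contained in $O_n$ for $n$ large. Hence their limit $w$, which is sublinear by Lemma \ref{sublin}, satisfies \eqref{subsol} along all horizontal curves.

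\emph{Step 3: lower bound.} If $t\le R$ and $x\in B(\omega,R)$, the curves that matter for $u_p(t,x)$ stay in $B(\omega,R')$, where $R'=(2C+2)R$. Thus, with $\mu$ and $w$ as in Step 2,
\[
u_p(t,x)+\mu t\ge-2R'S_{R'}w(\omega)=-o(R).
\]
We conclude by letting $\mu\to\oH(p)$ in both bounds.
\end{proof}

Since $u_p$ is concave in $p$, the function $\oH$ is convex. The constant curve and the inequality $\ell\ge-H(x,b^Tp)$ give $-C\le\oH(p)\le C|p|^{\lambda'}+C$, with $C$ independent of $p$. Consequently $\oL$ is convex and lower semicontinuous, $\oL(0)<\infty$, and $\oL(v)\ge c|v|^\lambda-C$ for some $c>0$.

\section{Convergence of the variational problem and homogenization.}

Fix $T>0$ and let $\mathcal W=\{\gamma\in W^{1,\lambda}((0,T);\R^l):\gamma(0)=0\}$. Its closed balls are compact for uniform convergence, and we give them this topology. We write $\gamma_{\wedge t}$ for the path $\gamma$ stopped at time $t$.

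\begin{proposition}\label{gamma}
Let $\mathcal K$ be a compact metric space. Let $G:\mathcal K\times\mathcal W\to\R$ be bounded, and continuous on the product of $\mathcal K$ with each closed ball. Then, for every $\rho>0$,
\[
V^\e(z,t,x):=\inf_{\xi(0)=x}\big\{G(z,\gamma^\e_{\wedge t})+\cA^\e_t\big\}\ \longrightarrow\ V(z,t):=\inf_{\gamma\in\mathcal W}\Big\{G(z,\gamma_{\wedge t})+\int_0^t\oL(\dot\gamma)\Big\},
\]
uniformly for $z\in\mathcal K$, $t\in[0,T]$ and $x\in B(\omega,\rho/\e)$. The function $V$ is continuous.
\end{proposition}
\begin{proof}
\emph{Step 1: reductions.} Comparison with the constant curve shows that only curves with $\cA^\e_t\le C$ matter. They have length $O(1/\e)$, and $\gamma^\e_{\wedge t}$ lies in a fixed ball of $\mathcal W$. Stopping a curve earlier, or letting it rest, and using the uniform continuity of $G$, we see that $V^\e$ is equicontinuous in $(z,t)$, uniformly in $\e$ and $x$. It is therefore enough to treat fixed $z$ and $t>0$.

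Let $\mathcal P$ be a countable dense set of points of differentiability of $\oH$. We consider $\omega$ and $\e_n\to0$ such that the limit in Proposition \ref{cell} holds along $R=j/\e_n$, for all $j\in\N$ and $p\in\mathcal P$. In the almost sure mode, almost every $\omega$ has this property for all sequences. In the other mode, every sequence has a subsequence along which it holds a.s. So it suffices to prove that $V^{\e_n}(z,t,x_n)\to V(z,t)$ for arbitrary points $x_n$ at distance $O(1/\e_n)$ from $\omega$. We drop the index $n$ from $\e$.

\emph{Step 2: lower bound.} Take almost minimizing curves, and a subsequence along which $\gamma^\e\to\gamma$ uniformly on $[0,t]$. For $s<s'\le t$ and $p\in\mathcal P$,
\[
\cA^\e_{s'}-\cA^\e_s+p\cdot\big(\gamma^\e(s')-\gamma^\e(s)\big)\ge\e\,u_p\Big(\frac{s'-s}\e,\xi\Big(\frac s\e\Big)\Big)\longrightarrow-(s'-s)\oH(p).
\]
Taking the supremum over $p$, we get
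\[
\liminf\,(\cA^\e_{s'}-\cA^\e_s)\ge(s'-s)\,\oL\Big(\frac{\gamma(s')-\gamma(s)}{s'-s}\Big).
\]
Sum over a partition of $[0,t]$ and let its mesh tend to zero. Fatou's lemma gives $\liminf\cA^\e_t\ge\int_0^t\oL(\dot\gamma)$. Hence $\liminf V^\e\ge V$.

\emph{Step 3: special velocities.} Let $p\in\mathcal P$, $v_p:=-\nabla\oH(p)$ and $s>0$. From any points at distance $O(1/\e)$ from $\omega$, take curves that are optimal for $u_p(s/\e,\cdot)$ up to an error $1$. Let $(v,c)$ be a limit point of the bounded sequence $s^{-1}(\gamma^\e(s),\cA^\e_s)$. Then $c+p\cdot v=-\oH(p)$, while $c+p'\cdot v\ge-\oH(p')$ for all $p'\in\mathcal P$. It follows that $-v\in\partial\oH(p)$. Thus $v=v_p$ and $c=\oL(v_p)$.

\emph{Step 4: upper bound.} The function $\oH$ is the supremum of its tangent planes at the points of $\mathcal P$, that is,
\[
\oH(p')=\sup_{p\in\mathcal P}\{-p'\cdot v_p-\oL(v_p)\}.
\]
By duality, the epigraph of $\oL$ is the closed convex hull of $\{(v_p,c):p\in\mathcal P,\ c\ge\oL(v_p)\}$.

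Let $\gamma$ have finite cost and fix $\kappa>0$. Partition $[0,t]$ with mesh at most $\kappa$. On each interval let $v$ be the mean of $\dot\gamma$. Choose a finite convex combination $\sum\theta_iv_{p_i}$ within $\kappa$ of $v$, such that $\sum\theta_i\oL(v_{p_i})\le\oL(v)+\kappa$. Divide the interval in the proportions $\theta_i$, and follow in succession the curves of Step 3, starting from $x_n$. The number of pieces does not depend on $\e$, so they all start at distance $O(1/\e)$ from $\omega$.

By Step 3 and Jensen's inequality, $\limsup\cA^\e_t\le\int_0^t\oL(\dot\gamma)+\kappa t$. Also $\limsup|\gamma^\e-\gamma|\le\kappa t$ at the points of the partition. The first estimate gives a H\"older bound for $\gamma^\e$ that is uniform for $\kappa\le1$. So $\limsup\|\gamma^\e-\gamma\|_{L^\infty(0,t)}$ tends to zero with $\kappa$, and $\limsup V^\e\le V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (d)$\Rightarrow$(a)$\Rightarrow$(b)]
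Apply Proposition \ref{gamma} with $T=\rho$, $\mathcal K=\{|y|\le\rho\}$ and $G(y,\gamma)=g(y^\gamma(T))$. To check the continuity of $G$, note that on a ball of $\mathcal W$ uniform convergence implies weak convergence of $\dot\gamma$ in $L^\lambda$. The curves $y^\gamma$ are bounded and equicontinuous, so one can pass to the limit in their integral equation. This proves (a).

For (b), take $H=\frac12|q+\beta|^2$ and $g=0$, so that $U^\e(1,y,\omega)=\e u(1/\e,\omega)$.
\end{proof}

\section{Necessity of the Poincar\'e inequality.}

\begin{proof}[Proof of Theorem \ref{main}, (b)$\Rightarrow$(d) and (e)$\Rightarrow$(d)]
Suppose that (SP) fails for some $\delta>0$. We add up counterexamples living at widely separated scales, after cutting them off so that their slopes do not accumulate.

\emph{Step 1: choice of the scales.} We choose inductively stationary $1$-Lipschitz functions $g_j$, $j\ge1$, and constants $s_j$ with $0\le g_j\le s_j$. Put
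\[
\Sigma_j:=\sum_{k<j}(s_k+2),\qquad\rho_j:=j(\Sigma_j+2).
\]
By the failure of (SP) and Lemma \ref{local}(ii), we can take $g_j$, and a set $I_j$ allowed in (SP), such that
\begin{equation}\label{choice}
\dP\Big(\sup_{R\in I_j}S_Rg_j>\frac\delta2\Big)\ge\frac\delta2,\qquad
\dP\Big(\sup_{B(\omega,2\rho_j)}|g_j-g_j(\omega)|>2^{-j-1}\Big)\le2^{-j}.
\end{equation}

\emph{Step 2: the cut-off.} Define the open sets $N_j:=\{S_1g_j>2^{-j}\}$ and the functions
\[
\theta_i:=\inf_{j>i}\big(\dist(\cdot,N_j)-(\Sigma_j-\Sigma_{i+1})-1\big)_+,\qquad\hat g_i:=\min\{g_i,\theta_i\}.
\]
Each $\hat g_i$ is stationary and $1$-Lipschitz. We claim that if $S_1\hat g_k(x)>2^{-k}$, then $\hat g_i=0$ on $B(x,1)$ for all $i<k$.

This is clear if $x\in N_k$. Otherwise $\hat g_k\neq g_k$ at some point of $B(x,1)$, and there $\theta_k<s_k$. So there is $j>k$ such that, on all of $B(x,1)$,
\[
\dist(\cdot,N_j)<s_k+2+(\Sigma_j-\Sigma_{k+1})+1=\Sigma_j-\Sigma_k+1\le\Sigma_j-\Sigma_{i+1}+1 .
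\]
This proves the claim.

At each $x$, therefore, at most one index $k$ has $S_1\hat g_k(x)>2^{-k}$, and $\sum_kS_1\hat g_k\le2$. It follows that
\[
\hat w(y)-\hat w(x):=\sum_k\big(\hat g_k(y)-\hat g_k(x)\big)
\]
defines a cocycle with $|\hat w(y)-\hat w(x)|\le2d(x,y)+2$.

\emph{Step 3: a smooth cocycle.} By \eqref{choice} and the Borel-Cantelli lemma, a.s.\ for all large $j$ we have $|g_j-g_j(\omega)|\le2^{-j-1}$ on $B(\omega,2\rho_j)$. Then $N_j$ does not meet $B(\omega,2\rho_j-1)$. For large $i$, on $B(\omega,\rho_{i+1})$ we get
\[
\theta_i\ge\inf_{j>i}\,(\rho_j-2-\Sigma_j+\Sigma_{i+1})\ge s_i,
\]
so $\hat g_i=g_i$ on this ball. In particular the series converges locally uniformly and $\hat w$ is continuous.

The cocycle $\inf_y\{\hat w(y)+2d(\cdot,y)\}$ is $2$-Lipschitz and within $2$ of $\hat w$. Lemma \ref{smooth} then gives a smooth $3$-Lipschitz cocycle $w$ within $3$ of $\hat w$. Almost surely, for large $i$,
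\begin{equation}\label{onelevel}
\big|(w-w(\omega))-(g_i-g_i(\omega))\big|\le\Sigma_i+7\qquad\text{on }B(\omega,\rho_{i+1}).
\end{equation}

\emph{Step 4: oscillation of the slope.} By \eqref{onelevel}, $S_{\rho_i}w(\omega)\to0$ a.s. On the other hand, suppose that $i$ is large and that $S_Rg_i(\omega)>\delta/2$ for some $R\ge1$. Then $\rho_i\le R\le2s_i/\delta\le\rho_{i+1}$, and \eqref{onelevel} gives
\begin{equation}\label{big}
S_Rw(\omega)>c:=\delta/4 .
\end{equation}
In the almost sure mode, \eqref{choice} shows that with probability at least $\delta/2$ this happens for arbitrarily large $R$. In the other mode $I_i=\{R_i\}$ with $R_i\to\infty$, and \eqref{big} holds at $R_i$ with probability at least $\delta/2-o(1)$.

\emph{Step 5: conclusion.} The solutions of \eqref{model} with $\beta=\pm Xw$ are
\[
u^\pm(t,\omega)=\inf_x\Big\{\pm\big(w(x)-w(\omega)\big)+\frac{d(\omega,x)^2}{2t}\Big\}.
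\]
Only points with $d(\omega,x)<6t$ matter, so $-6S_{6t}w(\omega)\le u^\pm(t,\omega)/t\le0$. Thus $u^\pm/t\to0$ a.s.\ along $t=\rho_i/6$. When \eqref{big} holds, however, $\min\{u^+,u^-\}/t\le-c^2/2$ at $t=R/c$. Hence (b) fails for one of the two signs.

Finally, for any bounded sequence $(\kappa_j)$, the same construction shows that $\sum_j\kappa_j\hat g_j$ is at bounded distance from a Lipschitz cocycle. By Step 4, applied along a subsequence, this cocycle is not sublinear unless $\kappa_j\to0$. So (e) fails as well.
\end{proof}

\section{The geometry of large balls.}

\begin{proof}[Proof of Theorem \ref{main}, (d)$\Rightarrow$(c)]
We use Lemma \ref{cover} to assemble functions on balls into a stationary function. In the almost sure mode we use all dyadic radii up to a bound, and then let the bound tend to infinity. In the mode in probability we fix a large $r$ and use only the dyadic radius in $[3r,6r)$.

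\emph{Step 1: doubling.} Call a dyadic ball $B=B(z,s)$ \emph{thin} if $|B(z,s/16)|\le|B|/D$. Select disjoint thin balls by Lemma \ref{cover}, and let $F$ be the sum over them of $(s/16-d(z,\cdot))_+$. This function is bounded, stationary and $1$-Lipschitz, and \eqref{campbell} gives $\E|XF|\le1/D$.

If $B$ is selected and $x\in3B$, then $B(x,4s)$ contains $z$ and a point at distance $s/2$ from $z$, where $F=0$. Hence $S_{4s}F(x)\ge1/128$. By (SP), the union of the thin balls has probability at most $\delta/2$ if $D$ is large.

Now suppose that $|B(\omega,2r)|>D|B(\omega,r)|$ and that $d(\omega,z)<r/2$ for some $z\in\cT$. The dyadic ball $B(z,s)$ with $s\in[3r,6r)$ contains $B(\omega,2r)$, and $B(z,s/16)\subset B(\omega,r)$. So $\omega$ lies in a thin ball. Since $\dist(\omega,\cT)<\infty$, this proves (D).

\emph{Step 2: localization.} Fix $\delta$, and choose $D$ such that $|B(\omega,19r)|\le D|B(\omega,r)|$ and $\dist(\omega,\cT)<r$ hold $\delta/2$-eventually. Let $\eta\le1/4$. Suppose that these two inequalities hold at $(\omega,r)$ and that a function $f$ violates the implication in (P). Set
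\[
g:=\tfrac12\,\chi\,\dist(f,2\eta r\Z),
\]
where $0\le\chi\le1$ is $(2/r)$-Lipschitz, equal to $1$ on $B(\omega,3r/2)$ and to $0$ outside $B(\omega,2r)$. Then $|Xg|\le\frac12|Xf|+\eta\le3/4$.

Let $x\in B(\omega,r)$ and $R\le\eta r$. The set $f(B(x,R))$ is an interval of length at most $2\eta r$. Its image under $\dist(\cdot,2\eta r\Z)$ has at least half that length. Hence $S_Rg(x)\ge S_Rf(x)/8$.

Take a dyadic ball $B=B(z,s)$ with $d(\omega,z)<r$ and $s\in[3r,6r)$. It contains $\omega$ and the support of $g$, and $3B\subset B(\omega,19r)$. Therefore
\begin{equation}\label{bad}
\|Xg\|_\infty<1,\qquad\int|Xg|<2\eta|B|,\qquad\int_B\sup_{R\in I}S_Rg>\frac\delta{8D}|3B|,
\end{equation}
where $I=[1,\infty)$ or $I=\{\eta r\}$, according to the mode.

\emph{Step 3: gluing.} Call a dyadic ball $B$ \emph{bad} if \eqref{bad} holds for some Lipschitz $g\ge0$ with compact support in $B$. The inequalities are strict. By Friedrichs' lemma we may thus take $g$, in the chart of the centre, from a fixed countable dense set of non-negative test functions. So the bad balls form a Borel family, and $g=g_B$ can be chosen in a Borel way.

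Select disjoint bad balls by Lemma \ref{cover} and put $F=\sum g_B$. This function is bounded, stationary and $1$-Lipschitz. On a selected ball $B$ we have $S_RF\ge S_Rg_B$, because a geodesic leaving $B$ meets $\partial B$, where $F=0$. By \eqref{campbell},
\[
\E|XF|\le2\eta,\qquad\E\sup_{R\in I}S_RF\ge\frac\delta{8D}\,\dP(\omega\text{ lies in a bad ball}).
\]
By (SP), the last probability is at most $\delta/2$ if $\eta$ is small. Together with Step 2, this proves (P).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (c)$\Rightarrow$(d)]
Let $E_{r,D}=\{\omega:|B(\omega,2r)|\le D|B(\omega,r)|\}$. If $d(x,\omega)<r$, then $B(x,r)\subset B(\omega,2r)$ and $B(\omega,r)\subset B(x,2r)$. So (S3) gives, for every stationary $F\ge0$,
\begin{equation}\label{avg}
\E[1_{E_{r,D}}F]\le D\,\E\langle F\rangle_{B(\omega,r)},\qquad\E\big[1_{E_{r,D}}\langle F\rangle_{B(\omega,r)}\big]\le D\,\E F .
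\end{equation}
Given $\kappa>0$, choose $D$ with $\dP(E_{r,D})\ge1-\kappa$ for large $r$. Put $\delta=\kappa/D$ and take $\eta$ from (P). Choose $D'$ with $\dP(E_{2r,D'})\ge1-\delta$ for large $r$.

Let $f$ be stationary and $1$-Lipschitz, and let $F=\sup_{R\in I}S_Rf\le1$, with $I$ as in (P). We use (P), together with the second inequality in \eqref{avg} for $|Xf|$ at radius $2r$. For $r\ge r_0$, with $r_0$ independent of $f$, they give $\langle F\rangle_{B(\omega,r)}\le\delta$ outside an event of probability at most $3\delta+D'\eta^{-1}\E|Xf|$. The first inequality in \eqref{avg} then yields
\[
\E F\le5\kappa+DD'\eta^{-1}\E|Xf| .
\]
In the almost sure mode, (SP) follows by letting $r\to\infty$. In the other mode the estimate covers all $R\ge\eta r_0$, and Lemma \ref{local}(ii) covers $1\le R\le\eta r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (d)$\Rightarrow$(e)]
\emph{Step 1: a covering bound.} Consider the open set $O=\{x:|\overline B(x,4R)|<D|B(x,R/16)|\}$, and let $f=\min\{\dist(\cdot,O),R\}$. By (D), $\E|Xf|\le1-\dP(O)$ is as small as we wish for large $D$ and $R$. By (SP) we can therefore fix $D$ so that, for all large $R$, the inequality $f<R/16$ holds on $B(\omega,R)$ with probability at least $1/2$.

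On this event $|B(x,R/8)|\ge|B(\omega,2R)|/D$ for all $x\in B(\omega,R)$. So a maximal $R/4$-separated subset $\{x_i\}$ of $B(\omega,R)$ has at most $D$ points.

\emph{Step 2.} Suppose that $w=(w_1,\dots,w_l)$, with $l>D$, consists of Lipschitz cocycles that are independent modulo the sublinear ones. By Lemma \ref{smooth} we may take them smooth. With $b=(X_iw_j)$ and $L=\frac12|\alpha|^2$,
\[
-u_p(t,x)=\sup_y\big\{p\cdot(w(x)-w(y))-d(x,y)^2/2t\big\}.
\]
Here $\oH\ge0$ is homogeneous of degree $2$. For each $C$, Proposition \ref{cell} gives
\begin{equation}\label{coarse}
p\cdot(w(x)-w(y))\le t\oH(p)+\frac{d(x,y)^2}{2t}+o(R),\qquad x,y\in B(\omega,CR),\quad 0<t\le2CR.
\end{equation}
The convergence is locally uniform in $p$, since $u_p/t$ is locally Lipschitz in $p$, uniformly in $(t,x)$. If $\oH(p)=0$, then \eqref{coarse} with $t/R$ large shows that $p\cdot w$ is sublinear, so $p=0$. Hence the set $\{\oH=1/2\}$ is compact and meets every ray. For $p$ in this set, the choice $t=d(x,y)$ gives $|p\cdot(w(x)-w(y))|\le d(x,y)+o(R)$.

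On the event of Step 1, choose $p$ with $\oH(p)=1/2$ and $p\cdot(w(x_i)-w(\omega))=0$ for all $i$. Then, for $y\in B(\omega,CR)$,
\[
|p\cdot(w(y)-w(\omega))|\le R/4+(d(\omega,y)-R)_++o(R).
\]
For $C$ large only these $y$ matter in $u_p(R,\omega)$. Since $(s-R)_+\le s^2/2R$, we obtain $-u_p(R,\omega)\le R/4+o(R)$. This contradicts $-u_p(R,\omega)=R/2+o(R)$. The proof of Theorem \ref{main} is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
We check (SP). Fix $\delta$, take $\eta$ as in \eqref{ball}, and choose $D$ such that $\delta$-eventually
\[
|B(\omega,13Kr)|\le D|B(\omega,Kr)|\quad\text{and}\quad\dist(\omega,\cT)<r.
\]
Let $f$ be stationary and $1$-Lipschitz. Call a dyadic ball $B$ \emph{heavy} if $\int_B|Xf|>\eta|3B|/D$. By Lemma \ref{cover}, the union of the heavy balls has probability at most $D\eta^{-1}\E|Xf|$.

If the two inequalities above hold and $\langle|Xf|\rangle_{B(\omega,Kr)}>\eta$, then $\omega$ lies in a heavy ball with radius in $[2Kr,4Kr)$. Hence there is $r_0$, independent of $f$, such that
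\[
\E\sup_{R\in I,\ R\ge r_0}S_Rf\le4\delta+D\eta^{-1}\E|Xf|
\]
for every $I$ allowed in (SP). Lemma \ref{local}(ii) takes care of $R\le r_0$.
\end{proof}

\section{Homogenization for random shears.}

\begin{proof}[Proof of Theorem \ref{thshear}]
\emph{Step 1: existence.} Let $\omega=(a,\Pi)$, where $\Pi$ is an independent Poisson process in $\R^3$. We keep only the non-empty configurations with no affine symmetry, which have full measure. Define
\[
\Theta_x(y)=\big(x_1+y_1,\ x_2+y_2,\ x_3+y_3+A(x_1)y_2\big),\qquad\tau_x\omega=\big(a(x_1+\cdot),\ \Theta_x^{-1}\Pi\big).
\]
A direct computation gives $\tau_y\tau_x\omega=\tau_{\Theta_x(y)}\omega$. The map $\Theta_x$ preserves volume and sends the fields \eqref{shear} of $\tau_x\omega$ to those of $\omega$. This gives (S1) and, with \eqref{box} below, (S2). For (S5) take $\cT=\{0\in\Pi\}$.

Each $\tau_x$ preserves $\dP$. If $\omega'=\tau_x\omega$, then $\omega=\tau_{x^*}\omega'$, where
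\[
x^*=\big(-x_1,\ -x_2,\ -x_3-A(-x_1,\omega')x_2\big).
\]
For fixed $\omega'$ the map $x\mapsto x^*$ preserves volume, and (S3) follows.

A Borel union of leaves is invariant under $\tau_{(0,0,x_3)}$, which fixes $a$ and acts ergodically on $\Pi$. So it depends a.s.\ only on $a$. The ergodicity of $a$ then gives (S4).

The remaining steps apply to any random shear.

\emph{Step 2: the balls.} Let $h(r)=\max_{|s|\le r}|A(s)|$ and $Q(r)=[-r,r]^2\times[-rh(r),rh(r)]$. Then
\begin{equation}\label{box}
B(0,r)\subset Q(r)\subset B(0,7r),\qquad|Q(r)|=8r^3h(r).
\end{equation}
The first inclusion is clear. For the second, move along $X_1$ to a point where $|A|=h(r)$, and adjust $x_3$ by moving along $X_2$. Return along $X_1$ to $x_1=0$, where $A=0$, and adjust first $x_2$ and then $x_1$. The total length is at most $6r$. Consequently
\begin{equation}\label{ratio}
\frac{|B(0,2r)|}{|B(0,r)|}\le14^3\frac{h(2r)}{h(r/7)},\qquad\frac{|B(0,28r)|}{|B(0,r)|}\ge\frac{h(4r)}{h(r)} .
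\end{equation}

\emph{Step 3: a compactness argument.} Let $W$ be continuous, with $W(0)=0$, and constant on no interval. We claim that for each $\delta>0$ there are $\eta>0$ and a neighbourhood of $W$, for locally uniform convergence, with the following property. If $A$ is a smooth function in this neighbourhood, $A(0)=0$, and \eqref{shear} satisfies the H\"ormander condition, then \eqref{ball} holds at the origin with $r=1$ and $K=14$.

Otherwise there are $A_n\to W$, and functions $f_n$ that are $1$-Lipschitz for the corresponding distances, with $f_n(0)=0$, $S_1f_n(0)>\delta$ and $\langle|Xf_n|\rangle_{B(0,14)}\to0$. By \eqref{box}, $\int_{Q_n(2)}|Xf_n|\to0$.

Given $\kappa>0$, there is $c>0$ such that, for large $n$, every $s\in[-2,2]$ is within $\kappa$ of some $s'$ with $|A_n(s')-A_n(s)|\ge c$. By going around a rectangle in the $(x_1,x_2)$-plane, one can then change $x_3$ by any amount up to $c\kappa$ with a curve of length at most $4\kappa$. Hence the $f_n$ are locally equicontinuous in the Euclidean sense on $\{|x_1|<2\}$.

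A subsequence converges locally uniformly to some $f$. In the interior of the box $Q(2)$ associated with $W$, we have $\partial_1f=0$ and $\partial_2f+W(x_1)\partial_3f=0$ in the sense of distributions. Since $W$ is not constant, $f$ is constant there. For large $n$ the boxes $Q_n(1)$ lie in a fixed compact subset of this interior. This contradicts $S_1f_n(0)>\delta$.

\emph{Step 4: homogenization in (i) and (ii).} Up to a bounded error, $A$ is $c_0$ times the sequence of partial sums of $(\zeta_k)$. Thus $A_\e\to W$ locally uniformly: almost surely in (i), by Birkhoff's theorem, and in law in (ii), by Donsker's theorem. In both cases $W$ is a.s.\ constant on no interval. Condition (D) follows from \eqref{ratio}.

The map $\delta_{1/r}$ replaces $A$ by $A_{1/r}$ and divides distances by $r$. So \eqref{ball} at radius $r$ for $A$ is \eqref{ball} at radius $1$ for $A_{1/r}$. For fixed $\delta$, let $\mathcal U_\eta$ be the union of all the open neighbourhoods in Step 3 for which the constant $\eta$ works. These sets increase as $\eta\downarrow0$, and their union contains $W$ a.s.

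In (i), $A_{1/r}$ lies a.s.\ in a fixed $\mathcal U_\eta$ for all large $r$. In (ii), $\liminf_r\dP(A_{1/r}\in\mathcal U_\eta)\ge\dP(W\in\mathcal U_\eta)>1-\delta$ for small $\eta$. Proposition \ref{criterion} now applies in the respective modes.

\emph{Step 5: the limit equation.} Take $b=\mathrm{Id}$. For $y\in\R^3$ and $Z\in C(\R)$ put
\[
G\big((y,Z),\gamma\big)=g\Big(y_1+\gamma_1(T),\ y_2+\gamma_2(T),\ y_3+\int_0^TZ(y_1+\gamma_1)\dot\gamma_2\Big).
\]
This satisfies the hypotheses of Proposition \ref{gamma} on every compact set of pairs $(y,Z)$. The solutions of \eqref{sheareps} and \eqref{shearlim} are
\[
u^\e(t,y)=V^\e\big((y,A_\e),t,\tau_{\delta_{1/\e}(y)}\omega\big),\qquad u(t,y)=V\big((y,W),t\big).
\]
Take a sequence $\e\to0$ and let $y$ range over a bounded set. The functions $A_\e$ stay in a compact subset of $C(\R)$. By \eqref{box}, the points $\delta_{1/\e}(y)$ lie in $B(0,\rho/\e)$ for large $\rho$, because $\max_{[-1,1]}|A_\e|$ has a positive limit. Both statements hold a.s.\ in (i), and with probability arbitrarily close to $1$ in (ii).

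Hence $u^\e(t,y)-V((y,A_\e),t)\to0$ locally uniformly, in the respective mode. Since $V$ is continuous and $A_\e\to W$, the stated convergence follows.

\emph{Step 6: failure of almost sure homogenization in (ii).} We have $h(r)\to\infty$ a.s. Therefore $\Lambda:=\limsup_rh(4r)/h(r)$ is unaffected by bounded changes of $A$, and it is a.s.\ constant by Kolmogorov's zero-one law. For every $n$,
\[
\liminf_{r\to\infty}\dP\big(h(4r)>nh(r)\big)\ge\dP\Big(\max_{[-4,4]}|W|>n\max_{[-1,1]}|W|\Big)>0 .
\]
So $\Lambda=\infty$. By \eqref{ratio}, (D) fails in the almost sure mode, and Theorem \ref{main} applies.

\emph{Step 7: proof of (iii).} Let $n_j=2^{2^j}$ for $j\ge1$. Let $(J_i)_{i\in\Z}$ be independent, equal to $n_j$ with probability $n_j^{-2}$ and to $0$ otherwise. Since $\E J_0<\infty$, the sequence
\[
Z_k:=\max_{i\in\Z}\,(J_i-|k-i|)_+
\]
is finite. Its increments $\zeta_k:=Z_{k+1}-Z_k\in[-1,1]$ form a factor of an independent sequence, so they are mixing. Moreover $A(s)=c_0(Z_{\lfloor s\rfloor}-Z_0)+O(1)$.

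Let $r=n_j^2$. The probability that some $J_i>n_j$ contributes to $Z$ on $[-4r,4r]$ is at most $\sum_{k>j}(8r+2n_k+1)n_k^{-2}$, which tends to zero. With probability bounded away from zero, the value $n_j$ is taken at some $i\in(2r,3r)$ and at no $i\in[-2r,2r]$.

Thus, with probability bounded away from zero, $Z\le n_{j-1}$ on $[-r,r]$ while $Z\ge n_j$ somewhere in $(2r,3r)$. On this event $h(4r)/h(r)\ge c\,n_j/n_{j-1}$, which tends to infinity. By \eqref{ratio}, (D) fails in probability, and we conclude by Theorem \ref{main}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{smooth}]
We first build a stationary partition of unity. Fix $\varphi\in C_c^\infty(\R^N)$ with $\varphi\ge0$ and $\varphi(0)>0$. For $z\in\cT$ and $n\ge1$, define a bump on $M_z$ by $\varphi_{z,n}(\tau_xz)=\varphi(x/n)$.

For each $n$, split $\cT$ according to the least integer $r$ such that $\varphi_{z,n}$ is supported in $B(z,r)$. Split each part further into $3r$-separated Borel sets. Summing the bumps over each of these countably many sets, we obtain smooth stationary functions $\varphi_1,\varphi_2,\ldots\ge0$ with no common zero. Each of them is a locally finite sum of bumps with disjoint supports.

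Let $\chi\ge0$ be smooth, with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Put $\psi_k=\varphi_k\prod_{j<k}\chi(k\varphi_j)$. Near any point only finitely many $\psi_k$ are non-zero. At any point, $\psi_k>0$ for the first $k$ such that $\varphi_k>0$. So the functions $\pi_k=\psi_k/\sum_j\psi_j$ form a smooth, stationary, locally finite partition of unity.

Near the support of each bump $\varphi_{z,n}$ of $\varphi_k$, let $w_k$ be the mollification of $w$ at scale $1/i$ in the chart of $z$. Here $i$ is the least integer such that, on this support,
\[
|w_k-w|\,(1+|X\pi_k|)\le2^{-k-1},\qquad|Xw_k|\le K+\tfrac12 .
\]
Such an $i$ exists by Friedrichs' lemma. The difference $w_k-w$ does not depend on the additive constant in $w$. Hence $e:=\sum_k\pi_k(w_k-w)$ is stationary, and $|e|\le1$. Finally $w+e=\sum_k\pi_kw_k$ is smooth, and
\[
|X(w+e)|=\Big|\sum_k\pi_kXw_k+\sum_k(w_k-w)X\pi_k\Big|\le K+1 .\qedhere
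\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AB} M. Ab\'ert, I. Biringer, Unimodular measures on the space of all Riemannian manifolds, Geom. Topol. 26 (2022).
\bibitem{AL} D. Aldous, R. Lyons, Processes on unimodular random networks, Electron. J. Probab. 12 (2007).
\bibitem{AlB} O. Alvarez, M. Bardi, Ergodicity, stabilization, and singular perturbations for Bellman-Isaacs equations, Mem. Amer. Math. Soc. 204 (2010).
\bibitem{Ba} D. Bate, Structure of measures in Lipschitz differentiability spaces, J. Amer. Math. Soc. 28 (2015).
\bibitem{BL} D. Bate, S. Li, Differentiability and Poincar\'e-type inequalities in metric measure spaces, arXiv:1505.05793.
\bibitem{BS} D. Bate, G. Speight, Differentiability, porosity and doubling in metric measure spaces, Proc. Amer. Math. Soc. 141 (2013).
\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma, A. Yadin, Disorder, entropy and harmonic functions, Ann. Probab. 43 (2015).
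\bibitem{BT} I. Benjamini, R. Tessera, First passage percolation on nilpotent Cayley graphs and beyond, arXiv:1410.3292.
\bibitem{CF} M. Cantrell, A. Furman, Asymptotic shapes for ergodic families of metrics on nilpotent groups, arXiv:1508.00244.
\bibitem{CS} P. Cardaliaguet, P. E. Souganidis, Homogenization and enhancement of the $G$-equation in random environments, Comm. Pure Appl. Math. 66 (2013).
\bibitem{Ch} J. Cheeger, Differentiability of Lipschitz functions on metric measure spaces, Geom. Funct. Anal. 9 (1999).
\bibitem{CL} C. F. Coletti, L. R. de Lima, Asymptotic shape of subadditive processes on groups of polynomial growth, arXiv:2312.07811.
\bibitem{CIS} G. Contreras, R. Iturriaga, A. Siconolfi, Homogenization on arbitrary manifolds, Calc. Var. Partial Differential Equations 52 (2015).
\bibitem{DDMM} N. Dirr, F. Dragoni, P. Mannucci, C. Marchi, Stochastic homogenization for functionals with anisotropic rescaling and non-coercive Hamilton-Jacobi equations, arXiv:1707.00553.
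\bibitem{EB} S. Eriksson-Bique, Classifying Poincar\'e inequalities and the local geometry of RNP-differentiability spaces, arXiv:1607.07428.
\bibitem{FS} W. M. Feldman, P. E. Souganidis, Homogenization and non-homogenization of certain non-convex Hamilton-Jacobi equations, J. Math. Pures Appl. 108 (2017).
\bibitem{GN} N. Garofalo, D.-M. Nhieu, Lipschitz continuity, global smooth approximations and extension theorems for Sobolev functions in Carnot-Carath\'eodory spaces, J. Anal. Math. 74 (1998).
\bibitem{HK} P. Haj{\l}asz, P. Koskela, Sobolev met Poincar\'e, Mem. Amer. Math. Soc. 145 (2000).
\bibitem{KST} A. S. Kechris, S. Solecki, S. Todorcevic, Borel chromatic numbers, Adv. Math. 141 (1999).
\bibitem{Ke} S. Keith, A differentiable structure for metric measure spaces, Adv. Math. 183 (2004).
\bibitem{KRV} E. Kosygina, F. Rezakhanlou, S. R. S. Varadhan, Stochastic homogenization of Hamilton-Jacobi-Bellman equations, Comm. Pure Appl. Math. 59 (2006).
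\bibitem{LS} P.-L. Lions, P. E. Souganidis, Stochastic homogenization of Hamilton-Jacobi and ``viscous''-Hamilton-Jacobi equations with convex nonlinearities -- revisited, Commun. Math. Sci. 8 (2010).
\bibitem{MM} G. Matheron, G. de Marsily, Is transport in porous media always diffusive? A counterexample, Water Resour. Res. 16 (1980).
\bibitem{RT} F. Rezakhanlou, J. E. Tarver, Homogenization for stochastic Hamilton-Jacobi equations, Arch. Ration. Mech. Anal. 151 (2000).
\bibitem{Sc} A. Schioppa, An example of a differentiability space which is PI-unrectifiable, arXiv:1611.01615.
\bibitem{S} P. E. Souganidis, Stochastic homogenization of Hamilton-Jacobi equations and some applications, Asymptot. Anal. 20 (1999).
\bibitem{Z} B. Ziliotto, Stochastic homogenization of nonconvex Hamilton-Jacobi equations: a counterexample, Comm. Pure Appl. Math. 70 (2017).
\end{thebibliography}

\end{document}
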